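\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Vopenka}{Vop\v{e}nka}
\newcommand{\of}{\subseteq}
\newcommand{\image}{\mathbin{\hbox{\tt\char34}}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\ltd}{{<}\delta}

\title{A short proof that the \Vopenka\ cardinals are the
Woodin-for-supercompactness cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short, self-contained proof of the following theorem of Perlmutter.
\begin{itemize}
\item A cardinal is \Vopenka\ if and only if it is Woodin for supercompactness.
\item If $\delta$ is \Vopenka\ and $A\of V_\delta$, then the set of
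$(\ltd,A)$-supercompact cardinals below $\delta$ belongs to the \Vopenka\
filter.
\end{itemize}
One direction reflects twice through a single embedding. The other uses one
explicit sequence of structures. The proof needs no factor embeddings, no prior
facts about the \Vopenka\ filter, no earlier characterization of either kind of
cardinal, and no appeal to the Kunen inconsistency.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of
\cite[section 5]{Perlmutter}, which identifies the \Vopenka\ cardinals with the
Woodin-for-supercompactness cardinals. The full result is stated as theorem
\ref{theorem.main} below.

Perlmutter's proof has four ingredients. First, the definition of Woodin for
supercompactness, which concerns functions $f:\delta\to\delta$, is converted
into a statement about $(\ltd,A)$-supercompact cardinals. This is a theorem in
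its own right, proven in \cite{Dissertation} and again in
\cite[lemma 3.3]{Jirattikansakul} by recomputing a factor ultrapower inside the
target model. Second, the \Vopenka\ filter is known to be normal and to contain
every club. Third, arbitrary sequences of structures are coded by natural
sequences. Fourth, one natural sequence is built on top of another, and the
resulting embedding is factored through an ultrapower.

There is a parallel characterization by cardinals that are extendible for a
predicate, going back to \cite{SRK}; see \cite[24.19]{Kanamori}. Hamkins
\cite{Hamkins} gives a short proof of it from Fodor's lemma and the Kunen
inconsistency, but that proof treats neither the definition by functions nor the
\Vopenka\ filter.\footnote{Sato \cite{Sato} also characterizes \Vopenka\
cardinals by embeddings of $V$. I have not compared his proofs with those given
here.}

The present proof removes the first three ingredients and replaces the fourth
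with one natural sequence and one application of the \L o\'s theorem. The chart
shows its plan, with each arrow labeled by the result in which it is proven.
\[
\text{\Vopenka}
\ \overset{(\ref{proposition.sequence})}{\Longrightarrow}\
\begin{array}{c}\text{for every $A$, there is a}\\
\text{$(\ltd,A)$-supercompact}\end{array}
\ \overset{(\ref{theorem.main})}{\Longrightarrow}\
\begin{array}{c}\text{Woodin for}\\ \text{supercompactness}\end{array}
\ \overset{(\ref{proposition.reflection})}{\Longrightarrow}\
\text{\Vopenka}
\]
The main saving is in the last arrow. Powell's argument that almost-huge
cardinals are \Vopenka\ turns out to need only closure under
$j(f)(\kappa)$-sequences, so it applies directly to the definition by functions
and to arbitrary structures. The chart is then a cycle, and the equivalence of
its second and third entries comes out as a consequence. The other saving is in
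the first arrow, where one extra predicate does the work formerly done by the
theory of the \Vopenka\ filter. The individual devices are classical, and I give
their sources as they appear.

I work in ZFC, and $\delta$ is always an infinite cardinal. In an elementary
embedding $j:V\to M$, the class $M$ is a transitive inner model. The critical
point of an embedding is the least ordinal that it moves, and $j\image D$ is the
pointwise image of $D$. Besides the theorems of \L o\'s and Mostowski, I use only
basic facts. In particular, satisfaction in set structures is absolute, all of my
embeddings fix $\omega$ and each natural number, and if $j:V\to M$ has critical
point $\kappa$, then $\kappa$ is inaccessible and $j$ fixes every element of
$H_\kappa=V_\kappa$.

Section \ref{section.definitions} contains the definitions. Section
\ref{section.lemmas} proves two lemmas about embeddings between ranks, and
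section \ref{section.main} proves the theorem. Section
\ref{section.inaccessible}, which depends only on lemma \ref{lemma.fixed},
reconciles two wordings of the definition of a \Vopenka\ cardinal and is not
needed elsewhere.

\section{\Vopenka\ cardinals and Woodin-for-supercompactness cardinals}
\label{section.definitions}

I begin with the two large cardinal notions. The second was introduced by Apter
and Sargsyan \cite{ApterSargsyan}, and I use it in the form given in
\cite{Perlmutter}.

\begin{definition}\label{definition.Vopenka}
An inaccessible cardinal $\delta$ is \textbf{\Vopenka} if, whenever
$\langle S_\alpha\mid\alpha<\delta\rangle$ is a sequence of structures in
$V_\delta$ for a common language, some $S_\alpha$ embeds elementarily into some
$S_\beta$ with $\alpha<\beta$.\footnote{Inaccessibility is customarily part of
the definition, but it is left out in \cite{Perlmutter}. Proposition
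\ref{proposition.inaccessible} shows that this makes no difference.}
\end{definition}

\begin{definition}
The cardinal $\delta$ is \textbf{Woodin for supercompactness} if every
$f:\delta\to\delta$ admits an elementary embedding $j:V\to M$ with critical
point $\kappa<\delta$ such that $f\image\kappa\of\kappa$ and
$M^{j(f)(\kappa)}\of M$.
\end{definition}

The second half of the theorem involves two further notions.

\begin{definition}
Let $A$ be a set and $\gamma$ an ordinal. Then $\kappa$ is
\textbf{$(\gamma,A)$-supercompact} if it is the critical point of an elementary
embedding $j:V\to M$ with
\[
\gamma<j(\kappa),\qquad M^\gamma\of M,\qquad j(A)\cap V_\gamma=A\cap V_\gamma .
\]
It is \textbf{$(\ltd,A)$-supercompact} if this holds for every
$\gamma<\delta$.\footnote{To make these definitions first-order, require the
embeddings of $V$ to be ultrapower embeddings. Every embedding of $V$ that I
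construct is an ultrapower embedding, while those that I assume may be arbitrary,
so the theorem holds under either reading.}
\end{definition}

A witness for $\gamma$ is also a witness for every smaller ordinal. So for
inaccessible $\delta$, it does not matter whether $\gamma$ ranges over ordinals
or only over cardinals.

\begin{definition}[{\cite[p.~336]{Kanamori}}]
Let $\delta$ be inaccessible. A \textbf{natural $\delta$-sequence} is a sequence
of structures $(V_{\theta_\alpha},\in,\{\alpha\},R_\alpha)$ for $\alpha<\delta$,
where $R_\alpha\of V_{\theta_\alpha}$ and
$\alpha<\theta_\alpha\leq\theta_\beta<\delta$ whenever $\alpha<\beta<\delta$.
A set $X\of\delta$ belongs to the \textbf{\Vopenka\ filter} if, for some natural
$\delta$-sequence, the critical points of all elementary embeddings between its
terms lie in $X$.
\end{definition}

\section{Embeddings between ranks}\label{section.lemmas}

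In this section, $\theta$ and $\theta'$ are limit ordinals below $\delta$. Fix a
function $c$ that assigns to each $\lambda<\delta$ of cofinality $\omega$ a
cofinal map $c(\lambda):\omega\to\lambda$.

The first lemma is the device behind the rigid relations of \Vopenka, Pultr, and
Hedrl\'{\i}n \cite{VPH}. Its conclusion also follows from the Kunen
inconsistency, but for embeddings that respect $c$ it is elementary.

\begin{lemma}\label{lemma.fixed}
Let $j:(V_\theta,\in,c\restrict\theta)\to(V_{\theta'},\in,c\restrict\theta')$ be
elementary with critical point $\kappa$. Then every ordinal fixed by $j$ is less
than $\kappa$.
\end{lemma}

\begin{proof}
Otherwise, let $\lambda$ be the least fixed point above $\kappa$. The increasing
sequence $\langle\kappa,j(\kappa),j(j(\kappa)),\dots\rangle$ stays below
$\lambda$. Applying $j$ to this sequence merely deletes its first term, so its
supremum is fixed and must equal $\lambda$. Thus $\lambda$ has cofinality
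$\omega$, and $j(c(\lambda))=c(j(\lambda))=c(\lambda)$. It follows that $j$ fixes
every $c(\lambda)(n)$. One of these ordinals lies strictly between $\kappa$ and
$\lambda$, contrary to the choice of $\lambda$.
\end{proof}

The second lemma is the familiar derivation of a supercompactness measure from
an extendibility embedding. I take the seed to be the image of a rank instead of
the image of an ordinal. A single identity then gives the critical point, its
image, and the agreement with $A$.

\begin{lemma}\label{lemma.measure}
Let $j:(V_\theta,\in,A\cap V_\theta)\to(V_{\theta'},\in,A\cap V_{\theta'})$ be
elementary with critical point $\kappa$. If $\kappa\leq\gamma<\theta$ and
$\gamma<j(\kappa)$, then $\kappa$ is $(\gamma,A)$-supercompact.
\end{lemma}

\begin{proof}
Let $D=V_{\gamma+1}$, and let
\[
U=\{\,X\of P(D)\mid j\image D\in j(X)\,\}.
\]
This makes sense because $\theta$ and $\theta'$ are limit ordinals. It is an
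ultrafilter, and it is countably complete since $j(\omega)=\omega$. It is fine:
each $x\in D$ belongs to almost every $\sigma\of D$, since $j(x)\in j\image D$.
It is normal: if $F(\sigma)\in\sigma$ almost everywhere, then
$j(F)(j\image D)=j(x)$ for some $x\in D$, so $F(\sigma)=x$ almost everywhere.

Let $i:V\to M$ be the ultrapower by $U$. By fineness and normality, for any
functions $F_x$ on $P(D)$, the function
$\sigma\mapsto\{F_x(\sigma)\mid x\in\sigma\}$ represents the set
$\{[F_x]_U\mid x\in D\}$. So $M$ contains each of its subsets of size at most
$|D|$, and in particular $M^\gamma\of M$. Taking $F_x$ to be constantly $x$ shows
that the identity function represents $i\image D$. Hence, by the \L o\'s theorem,
\begin{equation}\label{equation.seeds}
i\image D\in i(X)\iff j\image D\in j(X)\qquad\text{for all }X\of P(D).
\end{equation}

Write $\pi_\sigma$ for the collapsing map of a set $\sigma$, so that
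$\pi_\sigma(y)=\{\pi_\sigma(z)\mid z\in y\cap\sigma\}$. This map is computed
correctly in $V_\theta$, $V_{\theta'}$, and $M$. Given $x\in D$ and $B\of D$, let
\[
X=\{\,\sigma\of D\mid x\in\sigma\text{ and }\pi_\sigma(x)\in B\,\}.
\]
Since $D$ is transitive, the collapse of $i\image D$ sends $i(x)$ to $x$, and the
collapse of $j\image D$ sends $j(x)$ to $x$. For this $X$, therefore,
(\ref{equation.seeds}) says that $x\in i(B)$ if and only if $x\in j(B)$. That is,
\begin{equation}\label{equation.agree}
i(B)\cap D=j(B)\cap D\qquad\text{for all }B\of D.
\end{equation}

Taking $B$ to be an ordinal below $\kappa$ in (\ref{equation.agree}) shows that
$i$ fixes that ordinal. Taking $B=\kappa$ shows that $i(\kappa)>\gamma$. So the
critical point of $i$ is $\kappa$. Finally, $j(A\cap D)=A\cap V_{j(\gamma)+1}$,
so taking $B=A\cap D$ gives
\[
i(A)\cap D=i(A\cap D)\cap D=j(A\cap D)\cap D=A\cap D .\qedhere
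\]
\end{proof}

\section{The equivalence of the two notions}\label{section.main}

I first construct the natural sequence. The use of a function recording failures
of supercompactness, and of its closure points, comes from \cite{Perlmutter},
which adapts an argument for extendibility in \cite[section 24]{Kanamori}. The
difference here is that lemma \ref{lemma.fixed} makes every critical point a
closure point automatically.

\begin{proposition}\label{proposition.sequence}
Let $\delta$ be inaccessible and $A\of V_\delta$. There is a natural
$\delta$-sequence such that the critical point of any elementary embedding
between its terms is $(\ltd,A)$-supercompact.
\end{proposition}

\begin{proof}
For $\xi<\delta$, let $g(\xi)$ be the least $\gamma\in[\xi,\delta)$ such that
$\xi$ is not $(\gamma,A)$-supercompact, or $\xi$ if there is no such $\gamma$.
Thus, if $\xi$ is $(g(\xi),A)$-supercompact, then it is $(\ltd,A)$-supercompact.
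Let $\theta_\alpha<\delta$ be the least limit ordinal above $\alpha$ that is
closed under $g$, and define
\[
R=(\{0\}\times A)\cup(\{1\}\times g)\cup(\{2\}\times c),\qquad
N_\alpha=(V_{\theta_\alpha},\in,\{\alpha\},R\cap V_{\theta_\alpha}).
\]
This is a natural sequence, and $A\cap V_{\theta_\alpha}$,
$g\restrict\theta_\alpha$, and $c\restrict\theta_\alpha$ are uniformly definable
in $N_\alpha$.

Let $j:N_\alpha\to N_\beta$ be elementary with critical point $\kappa$. If
$\xi<\kappa$, then $j(g(\xi))=g(j(\xi))=g(\xi)$, so $g(\xi)<\kappa$ by lemma
\ref{lemma.fixed}. Hence $\kappa$ is closed under $g$. By elementarity, so is
$j(\kappa)$, and therefore $g(\kappa)<j(\kappa)$. Since also
$\kappa\leq g(\kappa)<\theta_\alpha$, lemma \ref{lemma.measure} shows that
$\kappa$ is $(g(\kappa),A)$-supercompact. By the choice of $g$, it is
$(\ltd,A)$-supercompact.
\end{proof}

Next comes the direct passage from the definition by functions to the \Vopenka\
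property. The idea of applying $j$ to the $\kappa$th term of the image of the
given sequence is taken from the proof of Powell's theorem on almost-huge
cardinals \cite[theorem 24.18]{Kanamori}.

\begin{proposition}\label{proposition.reflection}
If $\delta$ is Woodin for supercompactness, then $\delta$ is \Vopenka.
\end{proposition}

\begin{proof}
Given $\mu<\delta$ and $h:\mu\to\delta$, apply the hypothesis to any function $f$
with $f(0)\geq\mu$ and $f(\xi)\geq h(\xi)$ for $\xi<\mu$. This yields an
inaccessible $\kappa<\delta$ above $\mu$ and above all values of $h$. So $\delta$
is inaccessible.

Now let $S=\langle S_\alpha\mid\alpha<\delta\rangle$ be a sequence of structures
in $V_\delta$ for a language $L$. Let $f(\alpha)<\delta$ be the cardinality of
the transitive closure of $\{S_\alpha,L\}$. Take $j:V\to M$ with critical point
$\kappa<\delta$ such that $f\image\kappa\of\kappa$ and $M^{j(f)(\kappa)}\of M$.
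Then $L$ and the structures $S_\alpha$ for $\alpha<\kappa$ lie in $H_\kappa$. So
$j$ fixes $L$ and all of its formulas, and $j(S)_\alpha=S_\alpha$ for
$\alpha<\kappa$.

Let $T=j(S)_\kappa$. This is an $L$-structure of size at most $j(f)(\kappa)$. By
the closure of $M$,
\begin{itemize}
\item[$(*)$] every elementary embedding between $T$ and a structure in $M$, in
either direction, belongs to $M$.
\end{itemize}
Since $j$ fixes the formulas of $L$, its restriction to $T$ is an elementary
embedding of $T$ into $j(T)$. By $(*)$, the ordinal $\alpha=\kappa$ witnesses that
\[
M\models\text{``for some $\alpha<j(\kappa)$, the structure $j(S)_\alpha$ embeds
elementarily into $j(T)$.''}
\]
By the elementarity of $j$, for some $\alpha<\kappa$ the structure $S_\alpha$
embeds elementarily into $T$. This embedding also belongs to $M$ by $(*)$, and it
maps $j(S)_\alpha$ into $j(S)_\kappa$. Hence
\[
M\models\text{``some term of $j(S)$ embeds elementarily into a later term.''}
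\]
By the elementarity of $j$ once more, the same is true of $S$ in $V$.
\end{proof}

It remains to close the cycle. The implication from (2) to (3) below is the usual
one for Woodin cardinals.

\begin{theorem}[Perlmutter]\label{theorem.main}
The following are equivalent.
\begin{enumerate}
\item[(1)] The cardinal $\delta$ is \Vopenka.
\item[(2)] The cardinal $\delta$ is inaccessible, and for every $A\of V_\delta$,
some $\kappa<\delta$ is $(\ltd,A)$-supercompact.
\item[(3)] The cardinal $\delta$ is Woodin for supercompactness.
\end{enumerate}
When they hold, the set
$\{\,\kappa<\delta\mid\kappa\text{ is $(\ltd,A)$-supercompact}\,\}$ belongs to
the \Vopenka\ filter on $\delta$ for every $A\of V_\delta$.
\end{theorem}

\begin{proof}
Assume (1), and let $A\of V_\delta$. The sequence of proposition
\ref{proposition.sequence} witnesses the assertion about the filter. By (1),
there is an elementary embedding from its $\alpha$th term into its $\beta$th term
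for some $\alpha<\beta$. This embedding sends $\alpha$ to $\beta$, so it has a
critical point, and (2) follows.

Assume (2), and let $f:\delta\to\delta$. Let $\kappa<\delta$ be
$(\ltd,f)$-supercompact, and choose a limit ordinal $\gamma<\delta$ with
$f\restrict(\kappa+1)\of V_\gamma$. If $j:V\to M$ witnesses that $\kappa$ is
$(\gamma,f)$-supercompact, then $j(f)(\xi)=f(\xi)<\gamma$ for all
$\xi\leq\kappa$. The case $\xi=\kappa$ gives $M^{j(f)(\kappa)}\of M$. For
$\xi<\kappa$, it follows that $j(f(\xi))=j(f)(\xi)<j(\kappa)$, and so
$f(\xi)<\kappa$. This proves (3).

Finally, (3) implies (1) by proposition \ref{proposition.reflection}.
\end{proof}

\section{Inaccessibility is automatic}\label{section.inaccessible}

The last proposition shows that theorem \ref{theorem.main} also holds under the
exact wording of \cite{Perlmutter}, in which a \Vopenka\ cardinal is not assumed
to be inaccessible.

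\begin{proposition}\label{proposition.inaccessible}
If the infinite cardinal $\delta$ has the embedding property of definition
\ref{definition.Vopenka}, then $\delta$ is inaccessible.
\end{proposition}

\begin{proof}
Finite linear orders of distinct sizes show that $\delta\neq\omega$. Suppose that
$\delta$ is singular or is not a strong limit. Then for some $\eta<\delta$, there
is a cofinal map $h:V_\eta\to\delta$, whose values may be taken to exceed $\eta$.
For each $\alpha<\delta$, choose $x_\alpha\in V_\eta$ with $\alpha<h(x_\alpha)$,
and let $\theta_\alpha=h(x_\alpha)+\omega$. Let $S_\alpha\in V_\delta$ be the
structure $(V_{\theta_\alpha},\in,c\restrict\theta_\alpha)$, expanded by three
constants interpreted as $\alpha$, $x_\alpha$, and $h(x_\alpha)$, and by one
constant for each element of $V_\eta$.

Let $j:S_\alpha\to S_\beta$ be elementary, where $\alpha<\beta$. Then $j$ fixes
$V_\eta$ pointwise, so $x_\beta=j(x_\alpha)=x_\alpha$. Consequently, $j$ fixes
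$h(x_\alpha)$. But it moves the smaller ordinal $\alpha$, contradicting lemma
\ref{lemma.fixed}.
\end{proof}

\end{document}
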